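\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\numberwithin{theo}{section}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\def\cW{\mathcal{W}}
\def\cQ{\mathcal{Q}}
\def\cN{\mathcal{N}}
\def\ZZ{\mathbb{Z}}
\def\tD{\widetilde{D}}
\def\tE{\widetilde{E}}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title[Trees for maps with no short separating cycle]{A model of trees for planar maps with no short separating cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dissection of the $p$-gon is strongly irreducible if it is simple and has no separating cycle of length $3$ or $4$. Fusy has encoded the triangulated ones, for $p=5$, by leg-balanced 5-regular plane trees. We remove both restrictions. For $p=5$ and arbitrary face degrees we give a bijection with a family of weighted trees defined by local conditions. For every $p\geq 5$ we give a bijection between dissections with a marked vertex and forests of such trees. This answers the two questions of Fusy on extending his encoding. It yields one formula for the generating function, valid for all $p\geq5$ and with a variable for each face degree, and a derivation from trees of the generating function of all rooted 5-connected planar triangulations.
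\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Planar maps with connectivity constraints were first counted by substitution in generating functions~\cite{Tutte,MS}. Many of the resulting formulas have since been explained by bijections with trees, for instance those for 3-connected maps~\cite{FPS} and for 4-connected triangulations~\cite{Fu09}. Two general methods are now available.
\begin{enumerate}
\item[(i)] Canonical orientations encode maps of given girth by decorated trees, with control on the face degrees~\cite{BF1,BF2,AP}.
\item[(ii)] Slice decompositions cut a map along leftmost geodesics~\cite{BG12}. They apply to $d$-irreducible maps, which have girth at least $d$ and no $d$-cycle other than face contours~\cite{BG14,BGMa}.
\end{enumerate}
In these families every cycle that is short enough bounds a face. This fails for 5-connected triangulations. There every edge is the diagonal of a 4-cycle, and a 4-cycle is forbidden only when it is \emph{separating}, that is, has a vertex on each side. These triangulations were counted by Gao, Wanless and Wormald~\cite{GWW} through a bivariate substitution. Building on~\cite{BFL}, Fusy~\cite{Fusy} found the first tree model: triangulations of the pentagon with $n\geq1$ inner vertices and no separating 3-cycle or 4-cycle are in bijection with the \emph{leg-balanced} 5-regular plane trees with $n$ nodes. These are the trees in which exactly one half of each inner edge is followed clockwise by a leg. He asked~\cite[Sec.~6.3]{Fusy} for an extension allowing quadrangular faces, and for an extension to triangulations of the $p$-gon with $p\geq6$.

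We obtain both extensions at once, and allow faces of any degree. A \emph{$p$-dissection} is a plane map whose outer contour is a simple cycle of length $p$. For $p\geq5$ it is \emph{strongly irreducible} if it has no loop, no multiple edge and no separating cycle of length $3$ or $4$. Nothing is assumed on the inner faces.

A \emph{mobile} is a plane tree with white and black nodes, at least one of them white, and with no edge between black nodes. Black nodes may carry dangling half-edges, called \emph{legs}, which count in their degree. Each half-edge at a white node has a positive integer \emph{weight}. The weight of a white node is the sum of the weights of its half-edges, and the weight of a white--black edge is that of its white half. A mobile is \emph{balanced} if the following conditions hold.
\begin{itemize}
\item[{\bf B1}:] Every white node has weight $5$.
\item[{\bf B2}:] The two halves of a white--white edge have weights $1$ and $2$.
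\item[{\bf B3}:] If a black node has degree $j$ and its edges have weights $w_1,\ldots,w_m$, then $\sum_i(w_i-3)=j-5$. Moreover $m=1$, or all the $w_i$ are at least $3$.
\item[{\bf B4}:] If a half of a white--white edge has weight $1$, then the next half-edge in clockwise order around its node does not lead to a black node of degree $3$.
\end{itemize}

\begin{theo}\label{theo:five}
There is an explicit bijection between balanced mobiles and strongly irreducible $5$-dissections with at least one inner vertex. White nodes correspond to inner vertices, and black nodes of degree $j$ correspond to inner faces of degree $j$.
\end{theo}

For longer boundaries we use \emph{rooted mobiles}. These have a distinguished white node, the root, and satisfy B1--B4 except that the root has arbitrary weight. A \emph{planted mobile} is defined in the same way, but it has a marked corner at the root, across which B4 is not required; it may consist of the root alone. The weight of a rooted or planted mobile is the weight of its root. A \emph{unit} of a rooted mobile is a pair $(\eta,s)$, where $\eta$ is a half-edge at the root and $s$ is an integer with $0\leq s<\mathrm{weight}(\eta)$. A \emph{$p$-forest} consists of a rooted mobile $T_0$ of weight at least $5$ with a marked unit, and of planted mobiles $T_1,\ldots,T_p$, such that the weights of $T_0,\ldots,T_p$ add up to $p$. Our main result is the following.

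\begin{theo}\label{theo:main}
For every $p\geq5$ there is an explicit bijection between $p$-forests and rooted strongly irreducible $p$-dissections with a marked inner vertex. White nodes correspond to vertices, and black nodes of degree $j$ correspond to inner faces of degree $j$. The roots of $T_1,\ldots,T_p$ are the outer vertices, the root of $T_0$ is the marked vertex, and the weight of $T_0$ is the length of a shortest cycle enclosing that vertex.
\end{theo}

Theorem~\ref{theo:five} unifies two known tree models. Suppose that all black nodes have degree $3$. Turn each white--black edge into a leg, and insert a new leg clockwise after each half-edge of weight $2$. By B2 and B4 this gives exactly the leg-balanced 5-regular trees, so we recover the main theorem of~\cite{Fusy}. If instead no black node has degree $3$ or $4$, we get the 5-branching mobiles by which Bernardi and Fusy~\cite{BF2} encode maps of girth $5$. As for maps of given girth~\cite{BF1,AP}, the passage to a longer boundary requires a mark inside the map.

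\medskip
\noindent{\bf Outline.} Our proof follows method (ii), and uses no orientation. After the preliminaries of Section~\ref{sec:def}, we encode in Section~\ref{sec:fans} certain maps, called fans, by planted mobiles. Fans are a variant of the $k$-slices of Bouttier and Guitter~\cite{BG14}, and the two ways in which we cut them (Lemmas~\ref{lem:product} and~\ref{lem:chain}) are adapted from that paper; see also~\cite{BGMa}. The difficulty is that the pieces cannot be glued back freely, since this may create a separating 4-cycle. The new point is that this happens in a single configuration (Lemma~\ref{lem:goodproduct}), and that the harmless instances of this configuration can be absorbed into a larger alphabet which is stable under the recursion (Lemma~\ref{lem:rot}). In Section~\ref{sec:main} we prove the two theorems by cutting along an extremal shortest cycle, as in~\cite{BF2}, and passing to the universal cover, as in~\cite{BG14,BGMi}. Section~\ref{sec:count} contains the counting results, and Section~\ref{sec:concl} says what remains open.

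\section{Definitions on maps and paths}\label{sec:def}

Paths and cycles are simple, whereas walks need not be. A dissection is \emph{rooted} if it has a marked outer corner. A cycle is \emph{bad} if it has length at most $2$, or if it has length at most $4$ and encloses a vertex. A map is \emph{good} if it has no bad cycle. Thus in a good map every triangle bounds a face, and for $p\geq5$ a $p$-dissection is strongly irreducible if and only if it is good.

A \emph{detour} of a path $\gamma$ is a path with two distinct ends on $\gamma$, which shares no other vertex and no edge with $\gamma$. Its \emph{span} is the length of the portion of $\gamma$ between its ends. The path $\gamma$ is \emph{geodesic} if no detour is shorter than its span, and \emph{strict} if every detour is longer than its span.

We measure lengths toward a distinguished infinite geodesic path $\Gamma=(\Gamma_s)$. For a finite map, $\Gamma$ is a \emph{tail}, that is, a new infinite path attached in the outer face. In Section~\ref{sec:main} it is a bi-infinite path. A \emph{ray} is a path that eventually follows $\Gamma$. If it is at $\Gamma_s$ after $\ell$ steps and follows $\Gamma$ from there on, its \emph{length} is $\ell-s$. Only differences of lengths matter. The \emph{height} $h(u)$ of a vertex is the least length of a ray from $u$, or $\infty$ if there is none. The height drops by $1$ at each step of a shortest ray. A detour of a ray is a \emph{left detour} if the cycle that they form has its interior on the left of the ray. A shortest ray is \emph{leftmost} if all its left detours are longer than their spans.

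We recall the standard properties of these rays. Two distinct shortest rays from $u$ separate and meet again, so one of them has a left detour as long as its span. Hence there is at most one leftmost shortest ray from $u$. A terminal segment of a leftmost shortest ray is again leftmost, so \emph{two such rays coincide from their first common vertex on}. Finally, starting from any shortest ray, we can push it across left detours that are as long as their spans. Each move increases the signed area swept, so we reach the leftmost shortest ray provided that only finitely many rays can occur.

\begin{lemma}\label{lem:glue}
Let $G$ be obtained by gluing two maps $G'$ and $G''$ along a path $\gamma$ of their outer contours, where $\gamma$ ends along $\Gamma$ and is strict in $G''$.
\begin{itemize}
\item[(a)] Let $X$ be a set of vertices of $G'$ such that $\gamma-X$ is a terminal segment of $\gamma$. Every shortest ray of $G-X$ starting in $G'$ stays in $G'$. If moreover $\gamma-X$ is geodesic in $G'-X$, then the vertices of $G''-X$ have the same heights in $G''-X$ as in $G-X$.
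\item[(b)] If $G'$ and $G''$ are good, then every bad cycle of $G$ consists of a detour of $\gamma$ in $G''$, of length $3$ and span $2$, and of an edge of $G'$ joining its ends.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), replace the detours lying on the other side of $\gamma$ by the corresponding portions of $\gamma$.

For (b), a bad cycle $C$ lies in neither part. So it contains a detour $P$ in $G''$ and an edge outside $G''$, and we have $1\leq\mathrm{span}(P)<|P|\leq3$. In particular $|C|\geq3$, so $G$ is simple. If the span is $2$ we are done. If it is $1$, let $\epsilon$ be the edge of $\gamma$ joining the ends of $P$. The rest of $C$ is not $\epsilon$, so by simplicity it has length at least $2$. Hence $|C|=4$ and $|P|=2$. This shows that no triangle of $G$ is bad. The two triangles formed by $C$ and $\epsilon$ are therefore faces, and $C$ encloses no vertex, a contradiction.
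\end{proof}

\section{Fans and planted mobiles}\label{sec:fans}

\subsection{Products of fans}
Consider a simple dissection $F$ with two distinct outer vertices, the \emph{pivot} $a$ and the \emph{apex} $o$, and with a tail attached at $o$. Its \emph{right side} $\rho$ is the ray from $a$ that follows the contour, with $F$ on its left, and then the tail. The \emph{left side} $\lambda$ is defined symmetrically. We call $F$ a \emph{fan} if:
\begin{itemize}
\item[{\bf F1}:] $\rho$ is the unique shortest ray from $a$;
\item[{\bf F2}:] $\lambda-a$ is a shortest ray of $F-a$.
\end{itemize}
The \emph{width} of $F$ is $|\lambda|-|\rho|\geq1$. A bare tail also counts as a fan, the \emph{trivial} one, with $a=o$ and width $0$. We write $\triangle$ and $\square$ for the fans having a single inner face, of degree $3$ and $4$ respectively, and whose right side reaches $o$ in one step. Their widths are $1$ and $2$.

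In a non-trivial fan let $n_0,\ldots,n_r$ be the neighbours of $a$ in counterclockwise order, from $\rho$ to $\lambda$. Their heights are always taken in $F-a$, so the width is $h(n_r)-h(n_0)$. We call $n_i$ a \emph{record} if $h(n_i)<h(n_j)$ for all $j>i$. Both $n_0$ and $n_r$ are records. The fan is \emph{prime} if there is no other record or, equivalently, if $h(n_i)\geq h(n_r)$ for all $i\geq1$. The \emph{product} $F'F''$ of two fans is obtained by gluing the left side of $F'$ to the right side of $F''$, pivot to pivot and tails included.

\begin{lemma}\label{lem:product}
A product of fans is a fan, and widths add up. Every non-trivial fan is a product of prime fans in a unique way. The factors are obtained by cutting, for each record $n_i$, along the edge $an_i$ and the leftmost shortest ray of $F-a$ from $n_i$.
\end{lemma}
\begin{proof}
Let $F=F'F''$ with non-trivial factors, and let $\gamma$ be the gluing ray. By F1, $\gamma$ is strict in $F''$, so $F$ is simple. Its two sides can only meet beyond both apexes, so its contour is simple. Lemma~\ref{lem:glue}(a) with $X=\emptyset$ gives F1 for $F$. With $X=\{a\}$ it shows that the heights in $F'-a$ and $F''-a$ are preserved, which gives F2, and that $\gamma-a$ is a leftmost shortest ray of $F-a$. The records of $F$ are those of $F'$ and those of $F''$. This proves uniqueness and the description of the factors.

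Conversely, cut a fan as in the statement. The cutting rays do not cross, and the first and last ones are $\rho$ and $\lambda$. The rays through two consecutive records $n_i,n_j$ bound a region with simple contour. It satisfies F2 because its left side is a shortest ray. It satisfies F1 because $n_i$ is a record and its ray is leftmost. It is prime because $h(n_l)\geq h(n_j)$ for $i<l<j$.
\end{proof}

\begin{lemma}\label{lem:goodproduct}
A product of good prime fans is good if and only if each of its factors of the form $\triangle P$, with $P$ of width $1$, is good. A bad cycle of such a factor consists of the edge $an_0$ and of a path of length $3$ from $a$ to $n_0$ that avoids $n_1$.
\end{lemma}
\begin{proof}
Let $P_1\cdots P_m$ be a shortest factor that is not good; thus $m\geq2$. Apply Lemma~\ref{lem:glue}(b) with $G'=P_1$ and $G''=P_2\cdots P_m$, and write the gluing ray as $\gamma=a\,z\,u\cdots$. A bad cycle contains an edge of $P_1$ that is a detour of span $2$. By F2 this edge starts at $a$, so it is $au$. The triangle $azu$ is a face, so $u$ immediately precedes $z$ around $a$. Since $h(u)=h(z)-1$, the vertex $u$ is a record, and therefore $P_1=\triangle$.

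The rest of the cycle is a detour $a\,n\,n'u$ in $G''$. We have $h(z)<h(n)\leq h(u)+2$, so $h(n)=h(z)+1$. The neighbours of $a$ coming after $P_2$ have height at least $h(z)+2$. Hence $n$ belongs to $P_2$, and $P_2$, being prime, has width $1$. The path $n\,n'u$ continued along $\gamma$ is a shortest ray of $G''-a$, so it stays in $P_2$ by Lemma~\ref{lem:glue}(a). Hence $m=2$.
\end{proof}

The product $\triangle\triangle$ has no inner vertex, so it is good. We now define an alphabet, whose \emph{letters} are $\triangle$ and the elements of the following sets:
\begin{itemize}
\item $\cW_1$, the good primes of width $1$ other than $\triangle$;
\item $\cW_2$, the good primes of width $2$, \emph{together with} the products $\triangle P$, for $P\in\cW_1$, that are good;
\item $\cW_k$ for $k\geq3$, the good primes of width $k$.
\end{itemize}
A word is \emph{legal} if no letter $\triangle$ is immediately followed by a letter of $\cW_1$. In a product of primes, the factors $\triangle P$ with $P\in\cW_1$ do not overlap, and we can group each of them into one letter. Lemmas~\ref{lem:product} and~\ref{lem:goodproduct} then give the following.

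\begin{lemma}\label{lem:words}
The product is a bijection from legal words to good fans.
\end{lemma}

\subsection{Letters of width $1$ and $2$}
Let $F$ be a fan and let $b=n_0$. If $b\neq o$, we write $\rot(F)$ for the same map with the same apex and with pivot $b$.

\begin{lemma}\label{lem:rot}
The mapping $\rot$ is a bijection from $\cW_1$ to the good fans of width $3$, and from $\cW_2\setminus\{\square\}$ to the good fans of width $4$ whose last letter is not $\triangle$.
\end{lemma}
\begin{proof}
Let $F\in\cW_k\setminus\{\square\}$ with $k\in\{1,2\}$. If $b=o$, the contour has length $k+2\leq4$, so there is no inner vertex. By F2, $F$ is then one of $\triangle$, $\square$, $\triangle\triangle$, all of which are excluded. So $\rot(F)$ is defined. Let $q=|\rho-a|$, so that $|\lambda|=q+k+1$.

A ray from $b$ through $a$ has length at least $q+2$. So $\rho-a$ is the unique shortest ray from $b$, which is F1 for $\rot(F)$. For F2 we need every ray of $F-a-b$ from a vertex $n_i$, $i\geq1$, to have length at least $q+k$. This follows from $h(n_i)\geq q+k$, except when $F=\triangle P$ and $i=1$. In that case $F-a=P-a$, and by F1 for $P$ the only ray of length $q+1$ from $n_1$ goes through $b$. Thus $\rot(F)$ is a good fan of width $k+2$. If its last letter is $\triangle$, then $n_r$ is adjacent to $b$, so that $q+k=h(n_r)\leq q+1$ and $k=1$.

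Conversely, let $G$ be a good fan of width $k+2$, with pivot $b$, right side of length $q$ and left side $b\,a\,z\cdots$. If $k=2$, assume that its last letter is not $\triangle$. Let $F$ be the same map with pivot $a$, and let $n\neq b$ be a neighbour of $a$. By F2 for $G$, a ray of $F-a$ from $n$ that avoids $b$ has length at least $q+k$. A ray from $n$ through $b$ has length at least $q+1$, with equality only if $n$ is adjacent to $b$. This gives F1 for $F$.

If $k=1$, or if $a$ and $b$ have no common neighbour, then $h(n)\geq q+k$ for all such $n$. So $F$ is a prime fan of width $k$, and it differs from $\triangle$ and $\square$ because $b\neq o$. There remains the case where $k=2$ and there is a common neighbour. It spans a face with $a$ and $b$, so it is $n_1$. If $n_1=z$, then $z$ is a record of $G$ and the last letter of $G$ is the triangle $baz$, which we excluded. Hence $h(n_1)=q+1$, and $h(n_i)\geq q+2=h(z)$ for $i\geq2$. So $F$ is a fan with records $n_0,n_1,z$. The only shortest ray from $n_1$ goes through $b$, so $F=\triangle P$ with $P$ of width $1$. Finally $P\neq\triangle$ because $b\neq o$. Thus $F\in\cW_2$.
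\end{proof}

\subsection{Letters of larger width}
A \emph{wedge} is a finite plane map with a tail whose outer contour, followed with the outer face on the right, consists of a ray $\lambda$ from a vertex $b_m$, taken backward, then a walk $b_m,\ldots,b_0$ called the \emph{base}, and then a ray $\rho$ from $b_0$. We require that $\lambda$ is a shortest ray and that $\rho$ is the unique shortest ray from $b_0$.

Consider a sequence $I_0,\ldots,I_{m-1}$ of \emph{items}, each of which is a fan or a leg. Its \emph{chain} is built as follows. Start with a bare tail $\gamma_0$ from a vertex $b_0$. At step $i$ the current map has a ray $\gamma_i$ from $b_i$ as its left side. If $I_i$ is a leg, add a new vertex $b_{i+1}$ joined to $b_i$, and put $\gamma_{i+1}=b_{i+1}\gamma_i$. If $I_i$ is a fan, glue its right side to the left of $\gamma_i$. Then let $\gamma_{i+1}$ be its left side minus the pivot, and let $b_{i+1}$ be the first vertex of $\gamma_{i+1}$. The \emph{increment} $|\gamma_{i+1}|-|\gamma_i|$ is $1$ for a leg, and $k-1$ for a fan of width $k$.

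\begin{lemma}\label{lem:chain}
The chain construction is a bijection from sequences of $m$ items, each a leg or a good fan of width at most $2$, to good wedges with a base of length $m$. The sum of the increments is $h(b_m)-h(b_0)$.
\end{lemma}
\begin{proof}
In a fan of width at most $2$, a ray from $n_r$ through $a$ has length at least $|\rho|+1\geq|\lambda-a|$. So $\lambda-a$ is a shortest ray of the whole fan. By induction and Lemma~\ref{lem:glue}(a), each $\gamma_i$ is a shortest ray when it is created, and later steps change no height and create no shortest ray from earlier vertices. Hence the chain is a wedge, and $\gamma_i$ is the leftmost shortest ray from $b_i$. The chain is good by Lemma~\ref{lem:glue}(b), since no edge is a detour of span $2$ of a shortest ray.

Conversely, in a good wedge let $\gamma_i$ be the leftmost shortest ray from $b_i$, so that $\gamma_0=\rho$ and $\gamma_m=\lambda$. If $b_i$ lies on $\gamma_{i+1}$, then $\gamma_{i+1}=b_{i+1}\gamma_i$ and we let $I_i$ be a leg. Otherwise $b_i\gamma_{i+1}$ is a ray. If it equals $\gamma_i$, we let $I_i$ be the trivial fan. If not, it forms with $\gamma_i$ a cycle followed by a common terminal segment. The outer face is on the left of the step $b_i\to b_{i+1}$, so the enclosed region has right side $\gamma_i$ and left side $b_i\gamma_{i+1}$. It satisfies F1 because $\gamma_i$ is leftmost, and F2 because $\gamma_{i+1}$ is shortest. We take it as $I_i$; its width is $h(b_{i+1})+1-h(b_i)\leq2$. Since the rays $\gamma_i$ do not cross, the wedge is the chain of these items.
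\end{proof}

The following reformulation is immediate from the definitions. Take a simple dissection with a pivot and an apex, such that $k=|\lambda|-|\rho|\geq1$. Then:
\begin{equation}\label{eq:prime}
\text{it is a prime fan if and only if deleting the edge $an_0$ leaves a wedge.}
\end{equation}
Here the wedge has sides $\lambda$ and $\rho-a$, its base is the rest of the contour of the inner face along $an_0$, and $h(b_m)-h(b_0)=k+1$.

\begin{lemma}\label{lem:face}
For $k\geq3$, deleting $an_0$ is a bijection from $\cW_k$ to the good wedges with $h(b_m)-h(b_0)=k+1$. The inner face along $an_0$ has degree $m+1$.
\end{lemma}
\begin{proof}
The two sides of a wedge are leftmost shortest rays, so they coincide once they meet. Hence adding the edge $b_mb_0$ around the base gives a dissection. Every cycle through this edge has length at least $k+2\geq5$, so it is not bad. We conclude by~\eqref{eq:prime}.
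\end{proof}

\subsection{The closure}\label{sec:closure}
We now describe how a map is read from a mobile. Up to presentation this is the closure of~\cite{BF1,BF2}.

Replace each black node of degree $j$ by a $j$-gon, whose corners correspond in cyclic order to the half-edges of the node. A corner that corresponds to an edge is placed at the white end of this edge. A corner that corresponds to a leg is a new vertex, called \emph{virtual}. The white--white edges are kept. We obtain a map, the \emph{cactus} of the mobile. Walk around it with the outer face on the right, and write $0$ for each step leaving a white vertex and $1$ for each step leaving a virtual vertex.

Suppose that a step $u\to w$ of type $1$ is immediately followed by a step $w\to w'$ of type $0$. A \emph{fold} glues these two edges together, so that the virtual vertex $u$ is absorbed by $w'$. It deletes a factor $10$ from the contour word. The \emph{closure} performs all possible folds. They are given by matching parentheses, so their order is irrelevant. For a planted mobile the word is read linearly from the marked corner, and in all other cases it is read cyclically. Note that two white vertices are never identified, and that a virtual vertex stays on the outer face until it is absorbed.

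For example, a white node with five black neighbours of degree $3$ has the word $(011)^5$, and it closes into the wheel with five spokes.

\begin{prop}\label{prop:fans}
The closure is a bijection from planted mobiles of weight $k$ to good fans of width $k$. The contour word reduces to $0^r1^{r+k}$ for some $r$, and these two blocks are the right side and the reversed left side, up to the apex. The root is the pivot, the other white nodes are the vertices not on the left side, and the black nodes are the inner faces.
\end{prop}
\begin{proof}
We first match the two recursive structures. Read the half-edges at the root counterclockwise from the marked corner. Each of them, with what hangs from it, corresponds to a letter whose width is its weight.
\begin{itemize}
\item An edge to a black node of degree $3$ or $4$ gives $\triangle$ or $\square$. By B3 these are the only white--black edges of weight $1$ or $2$.
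\item A white--white edge of weight $k\in\{1,2\}$ at the root has weight $3-k$ at its other end. So it carries a planted mobile of weight $k+2$. When $k=2$, B4 says that the last letter of this mobile is not $\triangle$. By Lemma~\ref{lem:rot} we get the other letters of $\cW_1$ and $\cW_2$.
\item An edge of weight $k\geq3$ leads to a black node of some degree $j$. Its other $j-1$ half-edges are legs, or edges of weight $w\in\{3,4,5\}$ carrying a planted mobile of weight $5-w$. Read counterclockwise, they form a sequence of items with increments $1$ and $4-w$. Condition B3 says that the increments add up to $k+1$. By Lemmas~\ref{lem:chain} and~\ref{lem:face} we get the letters of $\cW_k$.
\end{itemize}
Condition B4 at the root says that the resulting word is legal, so Lemma~\ref{lem:words} applies. This defines a bijection by induction on the number of edges of the mobile, which equals the number of edges of the fan that are not on its left side.

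It remains to see that the gluings involved are folds. The words of $\triangle$ and $\square$ are $011$ and $0111$. In a product, the folds zip the left side of one factor to the right side of the next, starting from the pivot. A white--white edge gives the word $0\,(0^r1^{r+k+2})\,0$. Its only fold identifies this edge with the first edge of the left side of $\rot(F)$, and leaves $0^{r+1}1^{r+k+1}$. A large black node gives a first $0$, for the edge $ab_0$. Then it gives a $1$ for each leg, and for each fan it gives the word of that fan followed by a $0$. The folds in this word are the steps of the chain construction.
\end{proof}

\section{Application to strongly irreducible dissections}\label{sec:main}

We consider dissections with a mark, which is either an inner vertex $v$ or an inner face, called the \emph{hole}. A cycle is \emph{essential} if it encloses the mark. We lift the dissection to the universal cover of the annulus obtained by removing the mark. If the mark is $v$, we add back to the cover a single vertex of infinite degree, still called $v$. We write $\tau$ for the deck transformation given by one clockwise turn.

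Suppose that all essential cycles have length at least $e\geq5$. A closed walk splits into cycles and edges travelled back and forth. Hence
\begin{equation}\label{eq:wind}
\text{a closed walk avoiding the mark, with winding number $k$, has length at least $|k|e$.}
\end{equation}
It follows that \emph{the dissection is good if and only if its cover is good}. Indeed a bad cycle is not essential, so it lifts together with its interior. Conversely, by~\eqref{eq:wind}, a cycle of length at most $4$ in the cover contains no two translates of a vertex other than $v$. So it projects to a non-essential cycle with the same interior.

\subsection{Cores}
For $e\geq5$, an \emph{$e$-core} is a good $e$-dissection with a marked inner vertex $v$, in which every essential cycle has length at least $e$. We let $\Gamma$ be the lift of its outer contour, directed clockwise.

\begin{prop}\label{prop:core}
For $e\geq5$, the closure is a bijection from rooted mobiles of weight $e$ to $e$-cores. The root becomes $v$, the white nodes are the inner vertices, and the black nodes are the inner faces.
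\end{prop}
\begin{proof}
By the proof of Proposition~\ref{prop:fans}, a rooted mobile of weight $e$ amounts to a cyclic word of total width $e$ that is cyclically legal. Equivalently, it is a cyclic sequence of good primes $P_i$ in which every factor $\triangle P$ with $P\in\cW_1$ is good.

Cut the cyclic word between two letters and let $F$ be the product. Its contour word is $0^r1^{r+e}$ with $r\geq1$. The remaining folds glue the first $r$ edges of its two sides together. We get an $e$-dissection $D$ in which the pivot $v$ is an inner vertex. The cover $\tD$ is the bi-infinite product of the periodic sequence $(P_i)$, the tails being terminal segments of $\Gamma$. Every finite factor of this product is a good fan, so $\tD$ is good. Every finite portion of $\Gamma$ lies on the left side of such a factor, so $\Gamma$ is geodesic in $\tD-v$. The heights in $\tD-v$ satisfy $h(\tau u)=h(u)-e$. They are finite along the lift of an essential cycle, since this cycle is connected to the contour in $D-v$. So essential cycles have length at least $e$, and $D$ is a core. By Lemma~\ref{lem:product}, the $P_i$ are recovered from $\tD$ by cutting at the records.

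Conversely, let $D$ be an $e$-core. By~\eqref{eq:wind}, $\Gamma$ is geodesic in $\tD-v$. Every vertex of finite height has a leftmost shortest ray. To see this, start from a shortest ray that follows $\Gamma$ after first meeting it. Left detours never alter this last part, since nothing lies on the left of $\Gamma$, so only finitely many rays can occur.

Let $(n_i)_{i\in\ZZ}$ be the neighbours of $v$ in $\tD$, in counterclockwise order, and let $d$ be the degree of $v$ in $D$. Then $h(n_{i+d})=h(n_i)+e$, and some of these heights are finite. So the records form a non-empty $d$-periodic set. Cut at the records as in Lemma~\ref{lem:product}. The pieces are good primes, and they form a periodic sequence with total width $e$ per period. They exhaust $\tD$, because any face lies between two translates of a cutting ray. Their finite products are submaps of $\tD$, hence are good. So they define a rooted mobile whose closure is $D$.
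\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:five}]
A strongly irreducible 5-dissection with a marked inner vertex is the same as a 5-core. A balanced mobile with a marked white node is the same as a rooted mobile of weight $5$. The cyclic closure does not depend on the marked node, and it maps the white nodes bijectively to the inner vertices. By Proposition~\ref{prop:core} it is a bijection between the marked objects. Hence it is a bijection between the unmarked ones.
\end{proof}

\subsection{Collars}
For $5\leq e\leq p$, a \emph{$(p,e)$-collar} is a good rooted $p$-dissection with a hole, such that the contour of the hole is a cycle $C$ of length $e$ and every other essential cycle is longer. The cycle $C$ may touch the outer contour. We let $\Gamma$ be the lift of $C$, directed clockwise. We let $(b_i)_{i\in\ZZ}$ be the lifts of the outer vertices in clockwise order, with $b_1$ above the root.

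Given planted mobiles $T_1,\ldots,T_p$, draw a $p$-gon with white corners. Attach the cacti of $T_1,\ldots,T_p$ outside it, in counterclockwise order, by their marked corners. Perform the cyclic closure. Then view the result on the sphere, and take the $p$-gon as the outer face and the former outer face as the hole. We call this the closure of $(T_1,\ldots,T_p)$.

\begin{prop}\label{prop:collar}
For $5\leq e\leq p$, the closure is a bijection from $p$-tuples of planted mobiles of total weight $p-e$ to $(p,e)$-collars. The white nodes are the vertices, and the black nodes are the inner faces other than the hole.
\end{prop}
\begin{proof}
Let $F_1,\ldots,F_p$ be the good fans given by Proposition~\ref{prop:fans}, extended periodically. The folds first build their chain, with rays $\gamma_1,\ldots,\gamma_{p+1}$ and $|\gamma_{p+1}|=|\gamma_1|-e$. A vertex common to $\gamma_1$ and $\gamma_{p+1}$ lies on all the intermediate rays, so these two rays coincide once they meet. The word is now $0^{r+e}1^r$ for some $r\geq0$. The remaining folds identify the $i$th vertices of $\gamma_1$ and $\gamma_{p+1}$, for $0\leq i\leq r$. These $2r+2$ vertices are distinct, and $\gamma_{p+1}$ avoids $b_1,\ldots,b_p$. So we get a $p$-dissection $E$ with a hole bounded by a cycle $C$ of length $e$. Its cover $\tE$ is the bi-infinite chain of the $F_i$, with tails along $\Gamma$.

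For $l\leq i$ let $N_{l,i}$ be the chain of $F_l,\ldots,F_{i-1}$. We claim that:
\begin{itemize}
\item $\gamma_l$ is the unique shortest ray from $b_l$ in $N_{l,i}$;
\item $\gamma_i$ is a shortest ray of $N_{l,i}-\{b_l,\ldots,b_{i-1}\}$;
\item $N_{l,i}$ is good.
\end{itemize}
This follows by induction on $i$ from Lemma~\ref{lem:glue}, with $G'=N_{l,i}$ and $G''=F_i$. The first point uses (a) with $X=\emptyset$. The second uses (a) with $X=\{b_l,\ldots,b_i\}$, and F2. The third uses (b), since by the second point no edge of $N_{l,i}$ is a detour of $\gamma_i$ of span $2$.

Hence $\tE$ is good, and $\Gamma$ is strict in $\tE$. Put $E_i=\tE-\{b_j:j<i\}$. By Lemma~\ref{lem:glue}(a), the fans $F_i,F_{i+1},\ldots$ create no new shortest ray of $E_i$ from $b_i$. So $\gamma_i$ is the leftmost shortest ray of $E_i$ from $b_i$, and the $F_i$ can be recovered from $E$.

Let $C'\neq C$ be an essential cycle, and let $\Gamma'$ be its clockwise lift. If $C'$ meets $C$, then $|C'|>e$ because $\Gamma$ is strict. Otherwise let $u$ be the last vertex of $\Gamma'$ on $\gamma_1$. Follow $\Gamma'$ from $u$ to $\tau u$, and then follow $\gamma_{p+1}=\tau\gamma_1$. This walk stays in the chain of $F_1,F_2,\ldots$ and leaves $\gamma_1$. So it is longer than the part of $\gamma_1$ starting at $u$. The difference is $|C'|-e$, so again $|C'|>e$. Thus $E$ is a collar.

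Conversely, let $E$ be a $(p,e)$-collar. Then $\Gamma$ is strict in $\tE$. Indeed a detour no longer than its span could be completed along $\Gamma$ into a path that projects to a closed walk of winding number $k\geq1$ and length at most $ke$. Such a walk can only split into copies of $C$.

Define $E_i$ as above. It contains a ray from $b_i$: follow the outer contour far enough, and then cross to $\Gamma$. A vertex $b_j$ lying on $\Gamma$ disconnects $\tE$. So once a ray of $E_i$ meets $\Gamma$, the rest of $\Gamma$ is in $E_i$, and a shortest ray follows it. Suppose that a shortest ray from $b_i$ first meets $\Gamma$ at $\Gamma_s$, after $\ell$ steps. These steps use no edge above $C$, and all other essential cycles have length at least $e+1$. So $s\leq\frac{e}{e+1}\ell+O(1)$. As $\ell-s$ is fixed, $\ell$ is bounded. There are therefore finitely many shortest rays of $E_i$ from $b_i$, and we let $\gamma_i$ be the leftmost one.

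If $\gamma_i$ meets $\gamma_{i+1}$, the rest of $\gamma_i$ is also a leftmost shortest ray of $E_{i+1}$, so the two rays coincide from there on. As in Lemma~\ref{lem:chain}, the rays $\gamma_i$ and $b_i\gamma_{i+1}$ are then the right and left sides of a good fan $F_i$, possibly trivial. Here F1 holds because $\gamma_i$ is leftmost in $E_i$, and F2 holds because $F_i-b_i\subset E_{i+1}$. Since $\gamma_{i+p}=\tau\gamma_i$, these fans form a $p$-periodic sequence, they exhaust $\tE$, and their widths add up to $p-e$ over a period. So $E$ is the closure of the corresponding planted mobiles.
\end{proof}

\subsection{Gluing a core into a collar}

\begin{lemma}\label{lem:cut}
A rooted strongly irreducible $p$-dissection with a marked inner vertex is obtained in exactly one way by gluing an $e$-core into the hole of a $(p,e)$-collar, with $5\leq e\leq p$. Every such gluing gives a strongly irreducible dissection, in which the shortest essential cycles have length $e$.
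\end{lemma}
\begin{proof}
Given the dissection, choose among the shortest essential cycles one with maximal interior. Its inside is a core and its outside is a collar.

Conversely, glue a core into a collar along $C$. The lift $\Gamma$ of $C$ is strict in the cover of the collar, and geodesic in the cover of the core minus $v$. Let $C'$ be an essential cycle that is not contained in the core. If it avoids $C$, it lies in the collar. If it meets $C$, it lifts to a path from some $\Gamma_s$ to $\Gamma_{s+e}$ that avoids $v$ and contains a detour in the collar. In both cases $|C'|>e$. So the shortest essential cycles have length $e$ and all lie in the core, which determines $C$. Finally, no edge of the cover is a detour of $\Gamma$ of span $2$. By Lemma~\ref{lem:glue}(b) the cover is good, and hence so is the dissection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Take a $p$-forest, and let $e$ be the weight of $T_0$. Close $T_0$ into a core and $(T_1,\ldots,T_p)$ into a collar. By Propositions~\ref{prop:core} and~\ref{prop:collar} and Lemma~\ref{lem:cut}, it remains to match the $e$ units of $T_0$ with the $e$ ways of gluing.

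Before closing, label the outer corners of both structures by elements of $\ZZ/e\ZZ$, so that the label goes up by $1$ along a step of type $1$ and down by $1$ along a step of type $0$. This defines the labels up to an additive constant on each structure. For the collar we give the label $0$ to the corner where the contour of $T_1$ starts. Around the root of $T_0$, the label goes up by $w$ across a half-edge of weight $w$. Given the marked unit $(\eta,s)$, we give the label $-s$ to the corner just before $\eta$. In this way the units correspond bijectively to the choices of the constant.

Folds only merge corners with equal labels. After the closure, the contour of the core and the contour of the hole each carry every label once, and we glue vertices with equal labels. Each of the $e$ gluings arises from exactly one unit.
\end{proof}

\section{Counting results}\label{sec:count}

\subsection{Generating function of strongly irreducible dissections}
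For $p\geq5$ let $S_p$ be the generating function of rooted strongly irreducible $p$-dissections, where $t$ marks inner vertices and $x_j$ marks inner faces of degree $j$. For fans we let $t$ mark the vertices not on the left side. Let $W_k$ count $\cW_k$, and let $H(z)=\sum_kH_kz^k$ count good fans, with $z$ marking the width. Put
\[
R=1+tH_2,\qquad X(z)=t/z+tH_1+Rz .
\]
Then $X$ counts the items of Lemma~\ref{lem:chain} by increment. The lemmas of Section~\ref{sec:fans} give
\begin{gather}
\frac1{H(z)}=1-x_3z-\sum_{k\geq1}W_kz^k+x_3W_1z^2,\label{eq:H}\\
W_1=tH_3,\qquad W_2=x_4+t(H_4-x_3H_3),\qquad W_k=\sum_{j\geq5}x_j[z^{k+1}]X^{j-1}\quad(k\geq3).\label{eq:W}
\end{gather}
This system determines the $W_k$. It is a finite algebraic system when the face degrees are bounded.

\begin{prop}\label{prop:count}
Let $c(z)=\sum_ec_ez^e=zH'(z)/H(z)$. For every $p\geq5$ we have
\[
\frac{\partial S_p}{\partial t}=\sum_{e=5}^pc_e\,[z^{p-e}]H(z)^p,\qquad\qquad
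S_p=\frac1{p-1}\,[z^p]\,(Rz^2-t)\,H(z)^{p-1}.
\]
\end{prop}
\begin{proof}
Consider a cyclically legal word with a marked unit. According as the marked letter is $\triangle$, in $\cW_1$, or in some $\cW_k$ with $k\geq2$, the generating function is $x_3z(1-W_1z)H$, $W_1z(1-x_3z)H$, or $kW_kz^kH$. These add up to $c(z)$. So the first formula is Theorem~\ref{theo:main}.

For the second we use a classical Jacobian argument. Put $Y=z/H(z)$, and expand
\[
X-\frac tY=z-t\sum_{k\geq3}H_kz^{k-1}=\sum_{p\geq2}G_pY^{p-1}.
\]
By Lagrange inversion, $G_p=\frac1{p-1}[z^{p-2}]X'H^{p-1}$, which is the claimed expression for $S_p$. From~\eqref{eq:H} and the first two equations of~\eqref{eq:W} we find $G_2=1$, $G_3=x_3$ and $G_4=x_4+2x_3^2$, which do not depend on $t$. Since $zY_z/Y=1-c(z)$, we get
\[
J:=z\,(X_tY_z-X_zY_t)=1-c(z)+zY_z\sum_{p\geq5}\frac{\partial G_p}{\partial t}\,Y^{p-1},
\]
and the last term is $O(z^5)$.

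Now $J$ is unchanged if we replace $Y$ by $Y+\sum_{j\geq5}x_jX^{j-1}$. By the last equation of~\eqref{eq:W}, this series has no power of $z$ above $z^3$. Also $X$ has no power above $z$. So $J$ has no power above $z^4$, and the last term above equals $\sum_{e\geq5}c_ez^e$. Dividing by $zY^p$ and taking the residue at $z=0$ gives $\partial_tG_p=\partial_tS_p$.

Finally, at $t=0$ we have $X=z=Y+\sum_{j\geq3}x_jz^{j-1}$. This is the equation for polygons dissected by diagonals, so $G_p=S_p$ at $t=0$.
\end{proof}

\begin{remark}\label{rk:quad}
Allow only triangles and quadrangles, and write $x=x_3$, $y=x_4$, $A=W_2$, $B=W_1$. Then $W_k=0$ for $k\geq3$, and the system becomes
\[
A=y+t\big(A^2+A(x^2+2xB+3B^2)+B^4\big),\qquad B=t\,(x+B)(x^2+2A+B^2).
\]
For $x=1$, $y=0$ this is the system of~\cite[Prop.~5.1]{Fusy}. With $\alpha=x+B$ and $\beta=A-xB$ we have $H=1/(1-\alpha z-\beta z^2)$, and
\begin{align*}
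S_5&=5\alpha^3+5\alpha\beta-t\,(9\alpha^5+25\alpha^3\beta+10\alpha\beta^2),\\
S_6&=14\alpha^4+21\alpha^2\beta+3\beta^2-t\,(28\alpha^6+91\alpha^4\beta+60\alpha^2\beta^2+4\beta^3).
\end{align*}
These are the series $F_5(t,x,y)$ and $F_6(t,x,y)$ computed by substitution in~\cite[Sec.~6.3]{Fusy}, where a bijective derivation is asked for. For example $[t]S_6=7x^6+36x^4y+39x^2y^2+2y^3$, in agreement with the expansion given there. \hfill$\triangle$
\end{remark}

\subsection{Generating function of 5-connected triangulations}
The trees of~\cite{Fusy} count the 5-connected triangulations whose root-vertex has degree $5$. Fans allow us to drop this restriction, and so to reach the series first computed in~\cite{GWW}. From now on all inner faces are triangles. We take $x=1$, $y=0$ in Remark~\ref{rk:quad}, so that $R=1+t(1+A+B+B^2)$, and we put
\[
Q=\frac{B-A}{R^3}-\frac{t(1-t)}{1+t},\qquad Z=\frac{S_5-5-t}{(1+t)^2}.
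\]
Let $\cQ$ be the set of rooted triangulated 4-dissections whose only bad cycle is the outer contour. They have no chord. The set $\cQ$ contains the wheel $\omega$ with four spokes. This is the only element of $\cQ$ in which an inner vertex is adjacent to two opposite outer vertices.

\begin{lemma}\label{lem:Q}
The generating function of $\cQ\setminus\{\omega\}$ by inner vertices is $Q$.
\end{lemma}
\begin{proof}
In a triangulated fan $n_0$ and $n_1$ are adjacent, so every prime has width $1$. Hence $B-A$ counts the $P\in\cW_1$ such that $\triangle P$ is not good. Write $b=n_0$ and $z=n_1$ in $\triangle P$. By Lemma~\ref{lem:goodproduct}, a bad cycle consists of $ab$ and of a path $\pi=a\,n\,n'b$ avoiding $z$. Choose one with minimal interior. Its inside is some $K\in\cQ$. By~\eqref{eq:prime} applied to $P$, the rest of the map, without $ab$, is a good wedge $N$ with base $\pi$ and with $h(a)-h(b)=3$. Let $\cN$ be the set of such wedges. By Lemma~\ref{lem:chain} it is counted by $R^3$. A \emph{bypass} of $N\in\cN$ is a detour of $\pi$ of length $2$ and span $2$.

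Conversely, glue $K\in\cQ$ to $N\in\cN$ along $\pi$. Let $z$ be the third vertex of the face of $K$ along $ab$, and let $P$ be the result minus the edge $ab$. The path $\pi$ is geodesic in $K$ minus the edges $ab$ and $az$. So the heights of $N$ are preserved in $P-az$, and the only shortest ray from $z$ is the edge $zb$ followed by the right side of $N$. By~\eqref{eq:prime}, $P$ is a prime fan of width $1$, and it differs from $\triangle$.

A bad cycle of $P$ contains a detour of $\pi$ on each side. Neither detour is a single edge, so both have length $2$ and they have the same ends. Their span is not $3$, because of the heights. It is not $1$, as the cycle would then bound two faces. Span $2$ occurs exactly when $K=\omega$ and $N$ has a bypass, and the cycle is then bad. In all other cases $P\in\cW_1$. Moreover a path of length $3$ from $a$ to $b$ that avoids $z$ cannot enter the interior of $K$. Indeed it would contain a detour in $K$ as long as its span; for length $2$ this forces $K=\omega$ and a visit to $z$, and for length $3$ it gives a second bad cycle of $K$. So $K$ is recovered from $\triangle P$ as the inside of the unique minimal bad cycle.

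It remains to count the wedges in $\cN$ with no bypass. If there is a bypass $a\,m\,n'$, then $n$ has degree $3$ and is not on the left side. Deleting $n$ leaves a wedge of $\cN$ with base $a\,m\,n'b$ and with no bypass around $m$. This operation is reversible. So the series $V$ of wedges with a bypass around $n$ satisfies $V=t(R^3-V)$. The same holds for $n'$. The two kinds of bypass cannot coexist, since they would have the same middle vertex, adjacent to $a$ and $b$. Hence the wedges with no bypass are counted by $R^3-2V=R^3(1-t)/(1+t)$. Therefore $B-A$ equals $tR^3(1-t)/(1+t)$ plus $R^3$ times the generating function of $\cQ\setminus\{\omega\}$.
\end{proof}

\begin{prop}\label{prop:5co}
Let $d_n$ be the number of rooted 5-connected planar triangulations with $n+2$ vertices. Then
\[
\sum_nd_nt^n=t^2\Big(\big(1-t-t(1+t)Z\big)\,Q-t^2(1-t)Z\Big).
\]
\end{prop}
\begin{proof}
Let $K\in\cQ\setminus\{\omega\}$ have contour $abcd$. A \emph{crossing} is a path $a\,m\,m'c$ with $m,m'$ inner vertices. Adding the edge $ac$ outside $K$ creates a separating cycle of length at most $4$ if and only if there is a crossing. So deleting the root edge identifies rooted 5-connected triangulations with the elements of $\cQ\setminus\{\omega\}$ that have no crossing.

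We count those that have one. The crossings are the shortest paths from $a$ to $c$ in $K-b-d$, so there is a unique crossing $\pi=a\,m\,m'c$ closest to $b$. It cuts $K$ into two good 5-dissections, $G$ containing $b$ and $N$ containing $d$. In $G$, the path $\pi$ is the only one of length at most $3$ from $a$ to $c$ that avoids $b$. Equivalently, adding the edge $ac$ around $b$ turns $G$ into an element $K'$ of $\cQ$, which has one more inner vertex than $G$. In $N$, no edge is a detour of $\pi$. So either $N$ is the triangulation $N_0$ with chords $dm$ and $dm'$, or $N$ has an inner vertex, and then it has no chord.

Conversely, glue two such pieces along $\pi$. As in the previous proof, a bad cycle consists of two detours of length $2$, one on each side, with a common span equal to $2$ or $3$. For span $3$ the detour in $G$ is $abc$. The cycle is then the outer contour, unless $a$ and $c$ have a common neighbour in $N$ other than $d$. For span $2$, a detour in $G$ exists exactly when $K'=\omega$, and then it exists around both $m$ and $m'$. If $N$ has an inner vertex, then the two outer neighbours of an outer vertex $u$ have a common neighbour other than $u$ if and only if $u$ has degree $3$. So the gluing belongs to $\cQ$ exactly in the following cases:
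\begin{itemize}
\item $K'\neq\omega$, and either $N=N_0$, or $N$ has an inner vertex and $d$ has degree at least $4$ in $N$;
\item $K'=\omega$, $N$ has an inner vertex, and $d,m,m'$ have degree at least $4$ in $N$.
\end{itemize}
The wheel with five spokes never qualifies as $N$.

We now use~\cite[Lemma~5.4 and proof of Prop.~5.5]{Fusy}. Consider the good triangulated 5-dissections with at least two inner vertices, whose outer vertices of degree $3$ form a given set $I$. There is none if $I$ contains two consecutive vertices. Otherwise their generating function is $(1-3t+t^2)Z$, $t(1-t)Z$ or $t^2Z$, for $|I|=0,1,2$ respectively. Summing over $I\subseteq\{a,m,m',c\}$ gives $(1+t)Z$, and summing over $I\subseteq\{a,c\}$ gives $(1-t)Z$. Hence the elements of $\cQ$ with a crossing are counted by $tQ\,(1+(1+t)Z)+t^2(1-t)Z$. We subtract this from $Q$, and multiply by $t^2$ to pass from inner vertices to the index $n$.
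\end{proof}

We have $Q=2t^8+4t^9+20t^{10}+66t^{11}+\cdots$ and $Z=t^6+3t^7+13t^8+46t^9+\cdots$. This gives $\sum_nd_nt^n=t^{10}+6t^{12}+13t^{13}+\cdots$, which matches the rootings of the three smallest 5-connected triangulations listed in~\cite[Sec.~5.2]{Fusy}.

\section{Concluding remarks}\label{sec:concl}

Theorems~\ref{theo:five} and~\ref{theo:main} cover all face degrees and all outer degrees $p\geq5$. For outer degree $3$ we obtain less. Proposition~\ref{prop:5co} counts 5-connected triangulations through decompositions that involve subtractions. We do not know a family of trees, defined by local conditions, that is in bijection with these triangulations themselves.

On triangulations of the pentagon our trees are those of~\cite{Fusy}, but the closure there takes place in the angular map. We have not determined whether the two bijections coincide.

Finally, the bound $4$ on the forbidden separating cycles is the limit of our argument. If separating 5-cycles are also forbidden, then Lemma~\ref{lem:glue}(b) acquires a new case, with detours of lengths $3$ and $2$ on the two sides of a gluing ray. It can occur arbitrarily far from the pivot, so it is not controlled by a condition on consecutive letters.

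\end{document}
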